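# Unitary representations and characters of the $G_2$ and $\mathrm{Spin}(7)$ superconformal algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the characters of all irreducible unitary Neveu–Schwarz and Ramond modules of the two Shatashvili–Vafa algebras. For $G_2$ we also prove that the null field of weight $7/2$ generates the maximal ideal of $SW(\frac32,\frac32,2)$. The same results hold for the $AdS_3$ deformation of Fiset and Gaberdiel, whose unitarity we establish. For $\mathrm{Spin}(7)$ we prove the mock modular character formulas conjectured by Benjamin, Harrison, Kachru, Paquette and Whalen. The main tool is a positivity identity that controls all submodules of a Fock module, including those generated by subsingular vectors.

## 1. Introduction

Shatashvili and Vafa [SV] attached nonlinear extensions of the $N=1$ superconformal algebra to the holonomy groups $G_2$ and $\mathrm{Spin}(7)$. The $\mathrm{Spin}(7)$ algebra is $SW(\frac32,2)$ at $c=12$. The $G_2$ algebra is the quotient of $SW(\frac32,\frac32,2)$, at $c=\frac{21}2$ and zero coupling, by a null field $\mathcal N$ of weight $\frac72$. Heluani and Rodríguez Díaz [HR] obtained it by Hamiltonian reduction of $D(2,1;\alpha)$, as a step towards its representation theory and its unknown characters.

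### Previous results

* Gepner and Noyvert [GN] and Noyvert [N] gave lists of the unitary highest weights, based on a Coulomb gas evaluation of the Kac determinant of $SW(\frac32,2)$.
* Eguchi, Sugawara and Yamaguchi [ESY] proposed characters for the continuous families, without proof.
* Benjamin, Harrison, Kachru, Paquette and Whalen [BHKPW] conjectured all the $\mathrm{Spin}(7)$ characters from computations to finite level. The obstacle to a proof is the control of subsingular vectors. Their formulas are used in the moonshine of [CHKW]. Robbins and Simmons [RS] extended the analysis of null vectors to other central charges.
* Fiset and Gaberdiel [FG] studied a deformation of the $G_2$ algebra with $c=\frac{21}2-\frac6k$. It is again a quotient of $SW(\frac32,\frac32,2)$ by a null field $\mathcal N$. They found necessary conditions for unitarity and suspected them to be sufficient for $k\ge\frac34$. For generic $k$ they checked up to level $\frac{11}2$ that $\mathcal N$ generates all null vectors.
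* Fiset and Galdeano [FGa] computed the $G_2$ vacuum character numerically to level $9$ and noted that no formula was available.

### Conventions

In a module, $L_0$ is diagonalizable with finite-dimensional eigenspaces and spectrum bounded below. The lowest eigenspace is the *top*. We write $h$ for the eigenvalue of $L_0$ on the top, and $\tau$ for the eigenvalues there of $T_0$, where $T$ is the Ising or tricritical Ising stress tensor.

We do not require modules to be $\mathbb Z_2$-graded, and we identify a module with its twist by the parity automorphism. This matters only in the Ramond (R) sector, not in the Neveu–Schwarz (NS) sector.

Put $\operatorname{ch}M=\operatorname{tr}_Mq^{L_0}$ and $(x)_\infty=\prod_{n\ge0}(1-xq^n)$, and let
$$\Pi=(-q^{1/2})_\infty/(q)_\infty\ \text{ (NS)},\qquad \Pi=(-q)_\infty/(q)_\infty\ \text{ (R)}.$$
For $0\le\theta<\pi/2$, let $SV_\theta$ be the algebra of [FG] with $\sin^2\theta=\frac3{4k}$. It has $c=\frac52+8\cos^2\theta$, and $SV_0$ is the $G_2$ algebra.

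### Results

**Theorem A ($G_2$).** *Let $0\le\theta<\pi/2$.*

1. *At the corresponding parameters, $SW(\frac32,\frac32,2)$ has exactly one nonzero proper ideal. Hence $SV_\theta$ is simple.*
2. *The irreducible unitary $SV_\theta$-modules are exactly those in the table. Here $P=\Pi/(q)_\infty$ and $\vartheta_\lambda=\sum_{n\in\mathbb Z}q^{3n^2/2+\lambda n}$.*

| Sector | $\tau$ | $h$ | Character |
|---|---|---|---|
| NS | $0$ | $0$ | $P(\vartheta_0-q^{1/2}\vartheta_1)$ |
| NS | $0$ | $h>0$ | $q^hP\vartheta_0$ |
| NS | $\frac1{10}$ | $\frac12-\frac13\sin^2\theta+\frac12p^2$ | $q^hP\vartheta_1$ |
| R | $\frac7{16}$ | $\frac7{16}$ | $q^{7/16}P(\vartheta_{3/2}-\vartheta_{1/2})$ |
| R | $\frac7{16},\frac3{80}$ | $h>\frac7{16}$ | $q^hP\vartheta_{3/2}$ |
| R | $\frac3{80}$ | $\frac c{24}+\frac12p^2$ | $q^hP\vartheta_{1/2}$ |

*The third and sixth rows contain one module for each $p\in\mathbb R$.*

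In particular $SV_\theta$ is unitary, and
$$\operatorname{ch}SV_\theta=\prod_{n\ge1}\frac{1+q^{n-1/2}}{(1-q^n)^2}\sum_{n\in\mathbb Z}q^{3n^2/2}(1-q^{n+1/2})=1+2q^{3/2}+3q^2+3q^{5/2}+4q^3+8q^{7/2}+12q^4+\cdots.$$

For $\mathrm{Spin}(7)$, put $(\rho,Z)=(-\frac12,\,q^{3/8}\Pi^2)$ in the NS sector and $(\rho,Z)=(0,\,2q^{1/2}\Pi^2)$ in the R sector. Write
$$\sum\nolimits^*=\sum_{r\in\rho+3\mathbb Z}-\sum_{r\in1-\rho+3\mathbb Z}.$$

**Theorem B ($\mathrm{Spin}(7)$).** *The irreducible unitary modules of the $\mathrm{Spin}(7)$ algebra are exactly the following, labelled by $(\tau;h)$, with $\delta>0$.*

| | $M_{13}$ | $M_7$ | $M_1$ | $M_{7,\delta}$ | $M_{1,\delta}$ |
|---|---|---|---|---|---|
| NS | $(0;0)$ | $(\frac1{16};\frac12)$ | $(\frac12;1)$ | $(0;\delta)$ | $(\frac1{16};\frac12+\delta)$ |
| R | $(\frac12;\frac12)$ | $(\frac1{16};\frac12)$ | $(0;\frac12)$ | $(\frac12,\frac1{16};\frac12+\delta)$ | $(\frac1{16},0;\frac12+\delta)$ |

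*In both sectors,*
$$\operatorname{ch}M_\nu=Z\sum\nolimits^*\frac{q^{r(5r+\nu)/6}}{1+q^r},\qquad \operatorname{ch}M_{\nu,\delta}=q^\delta Z\sum\nolimits^*q^{r(5r+\nu)/6}.$$

In the NS sector, the substitution $r=\frac12-n$ turns the sum for $M_1$ into the function $\mu^{NS}$ of [CHKW, (4.17)]. Theorem B therefore proves the conjecture of [BHKPW] as stated in [CHKW, §4].

The new results are the proofs of all these character formulas, the simplicity statement, and unitarity for the whole deformed family. We also prove the lists of highest weights without using a determinant formula. We do not treat the two extra twisted sectors of $SV_0$ described in [N].

We use freely the unitarity classification, rationality and fusion rules of the minimal models [FQS, GKO, W]. We also use that an irreducible module is determined by its top, which is an irreducible module over the Zhu algebra [DZ].

## 2. The algebras and their free fields

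An *$N=1$ pair* is a supercurrent together with its Virasoro field. Let $(G,L)$ be an $N=1$ pair in a vertex superalgebra with conformal vector $L$.

A *$\mathrm{Spin}(7)$-structure* requires $c=12$ and a Virasoro vector $T$ of central charge $\frac12$ commuting with $L-T$. The vector $G$ must be $T$-primary of weight $\frac1{16}$, and
$$(T_{-1}^2-\tfrac34T_{-2})G=0.\tag{1}$$

A *$G_2$-structure of angle $\theta$* requires $c=\frac52+8\cos^2\theta$ and an $N=1$ pair $(\Theta,T)$ of central charge $\frac7{10}$ commuting with $L-T$. Put $s=-\frac{2\sqrt{10}}7\sin\theta$. The vector $G'=G-s\Theta$ must be $(\Theta,T)$-superprimary of weight $\frac1{10}$, and
$$(T_{-1}\Theta_{-1/2}-\tfrac35\Theta_{-3/2})G'=0.\tag{2}$$

The algebras of Theorems A and B are generated by such structures. In the usual notation, $T=X/8$ for $\mathrm{Spin}(7)$, while $\Theta=i\Phi/\sqrt{15}$ and $T=-X/5$ for $G_2$. Relations (1) and (2) are the first-order poles of the defining OPEs $X(z)M(w)$ and $\Phi(z)M(w)$.

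A module is *unitary* if it has a positive definite Hermitian form with $Y_n^\dagger=Y_{-n}$ for $Y=G,T,\Theta$. For $\mathrm{Spin}(7)$ we set $\theta=s=0$ and ignore $\Theta$ throughout.

**Lemma 1.** *A vertex superalgebra generated by one of these structures is strongly generated by $G,L,T,T_{-1}G$, together with $\Theta,\Theta_{-1/2}G$ in the $G_2$ case.*

*Proof.* Let $\mathcal B$ be this list. Let $\mathcal P$ be the span of $\mathbf 1$ and all normally ordered products of derivatives of its members. By (1) or (2), the derivation $D=T_{-1}$, respectively $D=\Theta_{-1/2}$, preserves $\mathcal P$.

By skew-symmetry, the $\mathbb C[\partial]$-span of $\mathbf 1$ and $\mathcal B$ is spanned by $\mathbf 1$ and the $G_{-1/2}$-descendants of $G,T,\Theta$. It is stable under $G_r$ for $r\ge-\frac12$.

We show that $b_{(n)}b'\in\mathcal P$ for $b,b'\in\mathcal P$ and $n\ge0$, by induction on the total weight. The Wick formula and skew-symmetry reduce this to $b,b'\in\mathcal B$. Pairs taken from $L,T,\Theta$ are clear, so assume $b=D^lG$. The Leibniz rule expresses $b_{(n)}b'$ through the vectors $D^i(G_{(n)}D^{l-i}b')$. These lie in $\mathcal P$ by the previous paragraph, the Wick formula and induction. ∎

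For $\theta=0$, the following free field systems come from noncompact string backgrounds [ES, SY, ESY]. We verify what we need directly.

Let $C$ be a unitary vertex superalgebra with an $N=1$ pair $(g,t)$, chosen as follows.

* For $\mathrm{Spin}(7)$, $C$ is the $N=1$ minimal model with $c_C=\frac7{10}$.
* For $G_2$, $C=V_{\sqrt3\mathbb Z}$ is the $N=2$ minimal model with $c_C=1$. It has a normalized current $j$ and a second Hermitian supercurrent $\tilde g$, with
$$[j_n,g_r]=i\sqrt3\,\tilde g_{n+r},\qquad [j_n,\tilde g_r]=-i\sqrt3\,g_{n+r},\qquad\{g_r,\tilde g_{r'}\}=\tfrac{i}{\sqrt3}(r-r')j_{r+r'}.$$

Let $E$ be the tensor product of $C$ with a free fermion $\psi$. Let $\pi$ be the Heisenberg algebra with $[a_m,a_n]=m\delta_{m+n,0}$. Fix the following constants.

| | $\alpha$ | $\gamma$ | $\beta$ | $Q_0$ |
|---|---|---|---|---|
| $\mathrm{Spin}(7)$ | $1/8$ | $5/8$ | $\sqrt{15}/8$ | $7/\sqrt{15}$ |
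| $G_2$ | $1/5$ | $3/5$ | $\sqrt6/5$ | $\sqrt{8/3}$ |

With $d=2c_C/3$ they satisfy
$$\alpha+3\gamma=2,\quad\beta^2=\gamma(1-\gamma),\quad d\beta^2=\alpha(1-\alpha),\quad\alpha Q_0=d\beta,\quad\beta Q_0=1-\alpha.\tag{3}$$
Put $Q=Q_0\cos\theta$ and $B=i\psi g$. In $\pi\otimes E$ define
$$G=a\psi-iQ\,\partial\psi+\cos\theta\,g+\sin\theta\,\tilde g,\qquad T=\alpha L^\psi+\gamma t+\beta B,\qquad\Theta=\tfrac1{\sqrt5}(j\psi-\sqrt2\,\tilde g).$$

**Lemma 2.** *These fields form a $\mathrm{Spin}(7)$-structure, respectively a $G_2$-structure of angle $\theta$.*

*Proof.* The field $G$ is the sum of a linear dilaton supercurrent and a supercurrent of $C$. Its central charge $\frac32+3Q^2+c_C$ has the required value.

For the product $x_{(1)}y$ we have
$$L^\psi_{(1)}B=\tfrac12B,\qquad t_{(1)}B=\tfrac32B,\qquad B_{(1)}B=2dL^\psi+2t.$$
So (3) gives $T_{(1)}T=2T$. Thus $T$ is a Virasoro vector of central charge $\frac12\alpha^2+\gamma^2c_C+2d\beta^2$, which is $\frac12$ or $\frac7{10}$. It is quasiprimary, so it commutes with $L-T$. Next,
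$$T_0\psi=\tfrac\alpha2\psi,\qquad T_0\,\partial\psi=\tfrac{3\alpha}2\partial\psi-i\beta g,\qquad T_0g=\tfrac{3\gamma}2g+id\beta\,\partial\psi.$$
By (3), both $a\psi$ and $g-iQ_0\partial\psi$ have $T_0$-weight $\alpha/2$.

For $G_2$, Wick's theorem gives $[\Theta_\lambda\Theta]=2T+\frac7{30}\lambda^2$, and
$$T_0(j\psi)=\tfrac7{10}j\psi-\tfrac{3\sqrt2}5\tilde g,\qquad T_0\tilde g=\tfrac9{10}\tilde g-\tfrac{2\sqrt2}5j\psi.$$
Hence $T_0\Theta=\frac32\Theta$. Since $E$ is unitary, $\Theta$ commutes with $L-T$. Also $\tilde g+\frac{2\sqrt{10}}7\Theta=\frac17(3\tilde g+2\sqrt2j\psi)$ has $T_0$-weight $\frac1{10}$.

In both cases $G-s\Theta$ has $T_0$-weight $\alpha/2<\frac12$. The space $\pi\otimes E$ is a unitary module for $T$ and $\Theta$. So this vector is (super)primary, and its singular descendant (1) or (2) vanishes. ∎

Let $V'\subset\pi\otimes E$ be the subalgebra generated by these fields. For an irreducible unitary $E$-module $S$ and $p\in\mathbb C$, the *Fock module* $\mathcal F_p(S)$ is $\pi\otimes S$ with $a_0=p-iQ/2$. On it,
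$$G_r(p)=\sum_{n\ne0}a_n\psi_{r-n}+(p+iQr)\psi_r+\cos\theta\,g_r+\sin\theta\,\tilde g_r,\tag{4}$$
$$\operatorname{ch}\mathcal F_p(S)=q^{p^2/2+Q^2/8}\operatorname{ch}S/(q)_\infty.\tag{5}$$

Give $\pi\otimes S$ its standard inner product, linear in the second variable. It does not depend on $p$. The fields $T$ and $\Theta$ are Hermitian, and $G_r(p)^\dagger=G_{-r}(\bar p)$. So $\mathcal F_{\bar p}$ is the Hermitian dual of $\mathcal F_p$, and $\mathcal F_p$ is unitary for real $p$.

## 3. Submodules of Fock modules

There are two types of irreducible NS modules $S$.

* **Type A:** $S=E$. Put $y_*=Q/2$.
* **Type B:** the $C$-factor has lowest weight $\frac1{10}$ for $\mathrm{Spin}(7)$, or charges $\pm\frac1{\sqrt3}+\sqrt3\mathbb Z$ and lowest weight $\frac16$ for $G_2$. For $\mathrm{Spin}(7)$ put $y_*=Q/14$. For $G_2$ we consider only real $p$.

Let $e$ be a unit top vector of $S$.

**Proposition 3.** *The $V'$-module $\mathcal F_p(S)$ is irreducible if $p$ is real, or if $p=iy$ with $0<y<y_*$. For $p=iy_*$ it has exactly one nonzero proper submodule, the one generated by $e$. The quotient has $(\tau;h)=(\frac\alpha2;\frac12)$ in type A and $(\frac12;1)$ in type B.*

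*Proof.* Put $y=\operatorname{Im}p\ge0$ and $\eta=2y/Q$. Let $U$ be a nonzero submodule and $\operatorname{pr}$ the orthogonal projection onto $U$. Let $U^-$ be the span of the images of $U$ under all modes of $V'$ that raise $L_0$. Put $U^0=U\cap(U^-)^\perp$. By induction on the level, $U^0$ generates $U$.

The Hermitian operator $T_0$ preserves $U$ and $U^-$, hence also $U^0$. Let $v\in U^0$ be a unit vector of fixed level with $T_0v=\tau v$.

The positive modes of $T$ and $\Theta$ send $v$ into $U\cap U^\perp=0$. Hence $\tau\in\{0,\frac1{16},\frac12\}$ for $\mathrm{Spin}(7)$, and $\tau\in\{0,\frac1{10}\}$ for $G_2$. For $r>0$, the vector $G_r(\bar p)v=G_r(p)v-2iy\psi_rv$ is orthogonal to $U$. Since $G_r(p)v\in U$,
$$G_r(p)v=2iy\operatorname{pr}(\psi_rv).\tag{6}$$

*Step 1: the positivity identity.* For $n\neq0$, antisymmetry gives $\sum_{r\in\mathbb Z+1/2}\psi_{-r}\psi_{r-n}=0$. So by (4) the bosonic modes cancel in the following sum:
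$$\frac1{2i}\sum_{r>0}\bigl(\psi_{-r}G_r(p)-G_{-r}(\bar p)\psi_r\bigr)=\sum_{r>0}(y+Qr)\psi_{-r}\psi_r-\frac{\cos\theta}2B_0-\frac{\sin\theta}2(i\psi\tilde g)_0.\tag{7}$$
In the same way, $\sum_{r>0}(\psi_{-r}\Theta_r-\Theta_{-r}\psi_r)$ is a nonzero multiple of $(\psi\tilde g)_0$. Thus the last term of (7) has zero expectation in $v$.

By (6), the left side of (7) has expectation $2y\sum_{r>0}\|\operatorname{pr}\psi_rv\|^2$. Therefore
$$\langle v,B_0v\rangle=Q_0\sum_{r>0}\Bigl((2r-\eta)\|\psi_rv\|^2+2\eta\|(1-\operatorname{pr})\psi_rv\|^2\Bigr).$$
Substitute this into $\tau=\langle v,T_0v\rangle$ and use $\beta Q_0=1-\alpha$. The result is
$$\boxed{\ \tau=\langle v,\mathcal Dv\rangle+2(1-\alpha)\eta\sum_{r>0}\|(1-\operatorname{pr})\psi_rv\|^2\ }\tag{8}$$
where
$$\mathcal D=\sum_{r>0}\bigl((2-\alpha)r-(1-\alpha)\eta\bigr)\psi_{-r}\psi_r+\gamma t_0.$$
In particular $\langle v,\mathcal Dv\rangle\le\tau$. Both $\mathcal D$ and $T_0$ act only on the factor $S$, and they preserve its levels.

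*Step 2: locating $v$.*

**Type A**, $0\le\eta\le1$. Put $e'=\psi_{-1/2}e$. Then $T_0e=0$ and $T_0e'=\frac\alpha2e'$, while
$$\mathcal De=0,\qquad\mathcal De'=\bigl(\tfrac\alpha2+(1-\alpha)(1-\eta)\bigr)e',\qquad\mathcal D\ge\tfrac35\ \text{ on }\{e,e'\}^\perp.$$
If $\tau=0$, then $v\in\pi\otimes e$. If $\tau=\alpha/2$, then $v\perp\pi\otimes e$, which forces $\eta=1$ and $v\in\pi\otimes e'$. If $\tau=\frac12$, then $v$ is orthogonal to both spaces, which is impossible.

**Type B for $G_2$**, $\eta=0$. Here $\mathcal D\ge\frac1{10}\ge\tau$, and $\mathcal D$ attains $\frac1{10}$ only on $e$. So $v\in\pi\otimes e$.

**Type B for $\mathrm{Spin}(7)$**, $0\le\eta\le\frac17$. Here $\mathcal D\ge\frac1{16}$, with equality only on $e$. So either $v\in\pi\otimes e$ or $\tau=\frac12$.

Level $\frac12$ of $S$ has the orthonormal basis $e_1=\psi_{-1/2}e$, $e_2=\sqrt5g_{-1/2}e$. In this basis,
$$T_0=\frac18\begin{pmatrix}1&i\sqrt3\\-i\sqrt3&3\end{pmatrix},\qquad\mathcal D=\frac18\begin{pmatrix}8-7\eta&0\\0&3\end{pmatrix}.$$
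The eigenvalues of $T_0$ are $0$ and $\frac12$. The latter has the eigenvector $e'=\frac12(e_1-i\sqrt3e_2)$, and $\langle e',\mathcal De'\rangle=(17-7\eta)/32\ge\frac12$. On levels at least $1$ we have $\mathcal D\ge\frac{11}{16}$. So $\tau=\frac12$ forces $\eta=\frac17$ and $v\in\pi\otimes e'$.

In every case, either $v=f\otimes e$, or $p=iy_*$ and $v=f\otimes e'$, with $f\in\pi$. In the second situation the last term of (8) vanishes.

*Step 3: removing the bosons.* By (6), $G_rv=0$ whenever $r>0$ and $\psi_rv=0$. If $v=f\otimes e$, then
$$0=G_{1/2}v=\sum_{n\ge1}a_nf\otimes\psi_{1/2-n}e.$$
If $v=f\otimes e'$ and $n\ge1$, then $G_{n+1/2}v=0$, and its component in $\pi\otimes e$ is $a_nf\otimes\psi_{1/2}e'$. Either way $a_nf=0$ for all $n\ge1$, so $f$ is a scalar. In the second case, (8) also gives $\psi_{1/2}e'\in U$, that is, $e\in U$.

Thus every nonzero submodule contains $e$. It is generated by $e$ alone or, only when $p=iy_*$, by $e$ and $e'$. This proves irreducibility for $p\ne iy_*$.

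It remains to show that $e'\notin V'e$ when $p=iy_*$. By Lemma 1, level $\frac12$ of $V'e$ is spanned by $G_{-1/2}e$, $T_0G_{-1/2}e$ and $\Theta_{-1/2}e$. In type A these vanish. In type B, $G_{-1/2}e=(e_2-i\sqrt3e_1)/\sqrt5$ is killed by $T_0$. So $e'$ is the top vector of an irreducible quotient, and (5) gives its weight. ∎

**Corollary 4.** *The algebra $V'$ is simple. Every nonzero vertex superalgebra $V$ generated by a structure of the same kind surjects onto $V'$.*

*Proof.* The algebra $V'$ is the irreducible submodule of $\mathcal F_{iQ/2}(E)$, so it is simple.

Let $\widetilde V\subset V\times V'$ be generated by the diagonal structure. By Lemma 1, its weight zero space is $\mathbb C(\mathbf 1,\mathbf 1)$. So the kernel of $\widetilde V\to V$ maps to a proper ideal of $V'$, which must be zero. ∎

Consequently, the Fock modules are modules for the algebras of Theorems A and B.

## 4. The possible tops

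Let $V$ be generated by one of our structures. Call a $V$-module *integrable* if it is a direct sum of irreducible unitary modules for $T$, respectively for $(\Theta,T)$. Unitary modules and subquotients of Fock modules are integrable. On an integrable module, the action of $G$ obeys the fusion rules of the minimal model.

Let $\Omega$ be the top of an irreducible integrable module.

### Neveu–Schwarz sector

By Lemma 1, the zero-mode algebra on $\Omega$ is generated by $L_0$, $T_0$ and, for $G_2$, by
$$K_0=\{\Theta_{1/2},G_{-1/2}\}=\{\Theta_{-1/2},G_{1/2}\}.$$
The second expression shows that $K_0$ kills the top vectors with $\tau=0$. The first shows that $K_0\Omega$ has no component with $\tau=0$, because $T_0$ has no eigenvalue $\frac12$. So these operators commute, and $\Omega=\mathbb Cv$. Let $\kappa$ be the eigenvalue of $K_0$.

We have $T_0G=\frac\alpha2G+\frac75s\Theta$. The commutator formula then gives
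$$[T_0,G_{-1/2}]=[T_{-1},G_{1/2}]+\tfrac\alpha2G_{-1/2}+\tfrac75s\Theta_{-1/2}.$$
Apply this to $v$, and then apply $G_{1/2}$. Since $G_{1/2}^2=L_1$,
$$G_{1/2}T_0G_{-1/2}v=\bigl(2h\tau-2\tau+\alpha h+\tfrac75s\kappa\bigr)v.\tag{9}$$

**$\mathrm{Spin}(7)$.** If $\tau=\frac12$, the fusion rules give $T_0G_{-1/2}v=\frac1{16}G_{-1/2}v$. Then (9) forces $h=1$, with no assumption of unitarity. In a unitary module, $\tau=0$ implies $h\ge0$. Also $\tau=\frac1{16}$ implies $h\ge\frac12$, by (9) and $T_0\ge0$.

**$G_2$.** If $\tau=0$, then $\kappa=0$, and unitarity requires $h\ge0$.

If $\tau=\frac1{10}$, the vector $G_{-1/2}v-5\kappa\Theta_{-1/2}v$ is $(\Theta,T)$-superprimary. The fusion rules $\frac1{10}\times\frac1{10}=0+\frac35$ and $\frac32\times\frac1{10}=\frac35$ force its $T_0$-weight to be $0$. So the left side of (9) is $3\kappa^2v$, and
$$2h=1-7s\kappa+15\kappa^2,\tag{10}$$
in agreement with [FG, (3.7)]. Unitarity requires $\kappa\in\mathbb R$. On the type B Fock module of charge $1/\sqrt3$, formula (4) gives
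$$\kappa=\bigl(p-\sqrt{2/3}\,\sin\theta\bigr)/\sqrt{15}.$$
So each real $\kappa$ occurs for exactly one real $p$.

### Ramond sector

**$\mathrm{Spin}(7)$.** The zero-mode algebra is generated by $T_0$ and $G_0$, with $G_0^2=h-\frac12$. By the fusion rules, $G_0$ exchanges the part of $\Omega$ with $\tau=\frac1{16}$ and the part with $\tau\in\{0,\frac12\}$.

If $h\neq\frac12$, there is an eigenvector $v$ with $\tau\in\{0,\frac12\}$. Then $\Omega$ has basis $v,G_0v$ and is determined by $\tau$ and $h$. Unitarity requires $h\ge\frac12$. At $h=\frac12$ it requires $G_0=0$, and then $\dim\Omega=1$.

**$G_2$.** The zero-mode algebra is generated by $\Theta_0$ and $G_0$. Since $\Theta_0^2=T_0-\frac7{240}$, the eigenvalues $x$ of $\sqrt{120}\,\Theta_0$ are $\pm7$ (for $\tau=\frac7{16}$) and $\pm1$ (for $\tau=\frac3{80}$).

Write $o(b)$ for the zero mode of $b$ on $\Omega$. The Zhu algebra relations give
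$$o(\Theta_{-1/2}G')=\{\Theta_0,G'_0\},\qquad o\bigl((\Theta_{-3/2}+\tfrac32\Theta_{-1/2})G'\bigr)=\Theta_0G'_0,\qquad o\bigl((T_{-1}+T_0)b\bigr)=[T_0,o(b)].$$
Insert these in (2). It follows that $G'_0$ can connect the eigenvalues $x$ and $x'$ only if
$$(x'-x)\bigl((x+x')^2-36\bigr)=0.$$
The fusion rule $\frac1{10}\times\frac7{16}=\frac3{80}$ excludes $x'=x=\pm7$. Up to the parity automorphism, two cases remain.

* There is a vector $v$ with $x=7$. Then $G'_0v$ has $x=-1$, and $v,G'_0v$ span $\Omega$. Since $G_0^2=h-\frac c{24}$, the top is determined by $h$. In a unitary module, $\|G'_0v\|^2=(h-\frac7{16})\|v\|^2$. So $h\ge\frac7{16}$, and $\dim\Omega=1$ exactly when $h=\frac7{16}$.
* The eigenvalues $\pm7$ do not occur. Then $G_0$ commutes with $\Theta_0$. So $\Omega$ is a line with $x=-1$, determined by the scalar $G_0$. Unitarity requires this scalar to be real.

Thus every irreducible unitary module appears in the lists of Theorems A and B.

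## 5. Ramond Fock modules

We use the following Ramond $E$-modules $S$, with the same values of $y_*$ as in §3.

* **$\mathrm{Spin}(7)$, types A and B.** The lowest $t_0$-weights are $\frac7{16}$ and $\frac3{80}$. The top is the two-dimensional Clifford module of $\psi_0,g_0$. On it, $T_0=\frac\alpha{16}+\gamma t_0+i\beta\psi_0g_0$ has eigenvalues $\{\frac12,\frac1{16}\}$ and $\{\frac1{16},0\}$ respectively.
* **$G_2$, type A.** The charges are $\frac{\sqrt3}2+\sqrt3\mathbb Z$. On the two-dimensional top, $j_0\psi_0=\sqrt{3/8}$ and $\tilde g_0^2=\frac13$. Hence $x=3\pm4$.
* **$G_2$, type B.** The charges are $-\frac1{2\sqrt3}+\sqrt3\mathbb Z$. The top is a line with $\psi_0=1/\sqrt2$. Hence $x=-1$ and $G_0=p/\sqrt2$.

We transfer Proposition 3 using the spectral flow of [SV]. Let $X_\tau$ be the irreducible modules of the Virasoro algebra of $T$. Put $\sigma=X_{1/2}$ for $\mathrm{Spin}(7)$ and $\sigma=X_{7/16}$ for $G_2$. For $U=\bigoplus X_\tau\otimes U_\tau$ define
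$$U^\flat=\bigoplus(X_\tau\boxtimes\sigma)\otimes U_\tau.$$

**Lemma 5.** *The space $S^\flat$ is an irreducible NS $E$-module of the same type as $S$. The map $U\mapsto U^\flat$ sends submodules of $\mathcal F_p(S)$ to submodules of $\mathcal F_p(S^\flat)$ and preserves strict inclusions.*

*Proof.* The vectors $T$ and $L^\psi+t-T$ generate a product of two unitary Virasoro minimal models, conformally embedded in $E$. Its modules form a modular tensor category [H], in which $E$ is a commutative superalgebra. The NS and R modules of $E$ are the module objects whose action has, respectively, trivial monodromy and monodromy equal to the parity of $E$ [CKM, Mc]. Ungraded modules are included by passing to their graded doubles.

The algebra $E$ is generated by $\psi$ together with $T$, respectively $\Theta$. By the fusion rules, its even part contains only $X_0,X_{1/2}$, respectively $X_0,X_{3/5}$. Its odd part contains only $X_{1/16}$, respectively $X_{1/10},X_{3/2}$. The conformal weights show that the monodromy of $\sigma$ is $+1$ with the even part and $-1$ with the odd part. Hence $S^\flat=S\boxtimes\sigma$ is an NS module.

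For $\mathrm{Spin}(7)$, $S^\flat$ is irreducible because $\sigma$ is invertible. For $G_2$, $\sigma$ has quantum dimension $\sqrt2$, so $\operatorname{ch}S^\flat/\operatorname{ch}S\to\sqrt2$ as $q\to1$. Every irreducible NS module has the same limiting ratio, since $(-q^{1/2})_\infty/(-q)_\infty\to\sqrt2$. So $S^\flat$ is again irreducible. Modulo $\frac12\mathbb Z$, the operation shifts weights by $0$, respectively $-\frac7{16}$. This identifies the type.

For $\xi\in\sigma$, let $\mathcal Y(\xi,z)$ be the canonical intertwining operator from $S$ to $S^\flat$, extended by the identity on $\pi$. It acts only on the factors $X_\tau$. So $U^\flat$ is the span of the coefficients of $\mathcal Y(\xi,z)u$ for $u\in U$.

By the definition of the action on $S\boxtimes\sigma$, the matrix coefficients of $Y(b,w)\mathcal Y(\xi,z)u$ and $\mathcal Y(\xi,z)Y(b,w)u$ are analytic continuations of each other, for all $b\in\pi\otimes E$. If $b\in V'$, a graded functional that kills $U^\flat$ kills the second expression, and hence the first. So $U^\flat$ is a submodule. Strict inclusions are preserved because the multiplicity spaces are unchanged. ∎

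Thus $\mathcal F_p(S)$ is irreducible in the same range of $p$ as in Proposition 3, and it has length at most $2$ at $p=iy_*$.

At $p=iy_*$, formula (5) gives $h=\frac12$ for $\mathrm{Spin}(7)$ and $h=\frac7{16}$ for $G_2$. Write $G_0$ in a $T_0$-eigenbasis of the top. By §4, the product of its off-diagonal entries is $h-\frac12$, respectively $h-\frac7{16}$, and so it vanishes. Hence the top is reducible. The Fock module therefore has exactly two composition factors, and each contains one of the two top eigenvectors.

## 6. Unitarity

**Proposition 6.** *In both sectors, all composition factors of $\mathcal F_{iy}(S)$ are unitary for $0\le y\le y_*$.*

*Proof.* We use continuity of the signature, as in [FQS]. Let $u$ be a unit vector spanning a joint eigenspace of $L_0$ and $T_0$. For a word $W$ in the modes of $G,T,\Theta$, put $\omega_p(W)=\langle u,W(p)u\rangle$. This is a polynomial in $p$. It depends only on the isomorphism class of $\mathcal F_p$, and $\omega_p(W^\dagger)=\overline{\omega_{\bar p}(W)}$.

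Let $p=iy$ with $0\le y<y_*$. Then $\mathcal F_p$ and its dual $\mathcal F_{\bar p}$ are irreducible. By §4 their tops are isomorphic, so $\omega_p=\omega_{\bar p}$. Therefore
$$(Wu,W'u)_p=\omega_p(W^\dagger W')$$
is a well-defined invariant Hermitian form on $\mathcal F_p$. It is nondegenerate by irreducibility.

Words that give a basis of a fixed level at one value of $y$ also do so at nearby values. Their Gram matrix varies continuously and stays nondegenerate, so its signature is locally constant. At $y=0$ the form is the standard inner product. It is therefore positive definite for all $y<y_*$.

In the limit $y=y_*$ we obtain a positive semidefinite invariant form on $V'u$ with $(u,u)=1$. So the composition factor containing $u$ is unitary. Taking $u=e,e'$ in the NS sector, and the two top eigenvectors in the R sector, covers every factor. ∎

By (5) and §§4–5, the irreducible Fock modules realize all the continuous families in Theorems A and B. The remaining modules are composition factors at $p=iy_*$. This completes both classifications.

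The characters of the continuous families follow from (5). For $G_2$ this is immediate. For $\mathrm{Spin}(7)$, the characters of $C$ [GKO] are, up to a power of $q$,
$$\Pi\cdot\Bigl(\sum_{x\equiv x_1\,(30)}-\sum_{x\equiv x_2\,(30)}\Bigr)q^{x^2/120}.\tag{11}$$
Here $(x_1,x_2)=(2,8),(4,14),(7,17),(1,11)$ for the lowest weights $0,\frac1{10},\frac7{16},\frac3{80}$. Substituting $\pm x=10r+\nu$ gives $\operatorname{ch}M_{\nu,\delta}$.

For $G_2$, consider the type A module at $p=iy_*$.

* In the NS sector its factors are the vacuum and a module with $(\tau;h)=(\frac1{10};\frac12)$. By (10), the latter has $\kappa\in\{0,7s/15\}$. So it is a type B Fock module with real $p$.
* In the R sector, the factor with $x=-1$ has $G_0^2=\frac13\sin^2\theta\ge0$. So it too is a type B Fock module with real $p$.

Subtracting characters gives the first and fourth rows of the table. **This proves Theorem A(2).**

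For $\mathrm{Spin}(7)$ we have proved, in both sectors,
$$\operatorname{ch}M_{\nu+6}+\operatorname{ch}M_\nu=Z\sum\nolimits^*q^{r(5r+\nu)/6}\qquad(\nu=1,7).\tag{12}$$
The formulas of Theorem B satisfy (12). It remains to compute $\operatorname{ch}M_{13}$.

## 7. Two cosets

Put $\Delta=(z^2q)_\infty(q)_\infty(z^{-2}q)_\infty$, where $z$ records the $\mathfrak{sl}_2$-weight.

**Lemma 7.** *Let $\operatorname{Re}(\ell+2)>0$. Let $A$ be a graded $\widehat{\mathfrak{sl}}_2$-module of level $\ell$, with finite-dimensional graded pieces and degrees bounded below. Put $A^0=A^{\mathfrak{sl}_2[t]}$.*

1. *$\operatorname{ch}A^0$ is the coefficient of $z$ in $(z-z^{-1})\Delta\operatorname{ch}A$.*
2. *Suppose that $A$ is a vertex operator superalgebra and the action comes from primary currents of weight one. Then every ideal of $A^0$ is the intersection of $A^0$ with an ideal of $A$.*

*Proof.* The generalized eigenvalues of the Sugawara operator $L_0^{\rm sug}$ lie in the sets $\frac{n^2-1}{4(\ell+2)}+\mathbb Z_{\ge0}$ with $n\ge1$. Their real parts are nonnegative. So the positive modes kill the generalized kernel. On that kernel $L^{\rm sug}_0$ is a nonzero multiple of the Casimir operator. It follows that the generalized kernel is $A^0$, and that $A\mapsto A^0$ is exact.

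Both sides of (1) are therefore additive, and they agree on Weyl modules. Up to any given degree, the class of $A$ is an integer combination of classes of Weyl modules. This proves the first statement.

For the second, let $\mathcal E:A\to A^0$ be the projection along the other generalized eigenspaces. It commutes with the modes of $A^0$, and $\mathcal EL^{\rm sug}_{-1}=0$. Hence it commutes with $\partial$.

Let $I$ be an ideal of $A^0$. By skew-symmetry, the ideal $\tilde I$ that it generates in $A$ is spanned by the vectors $\partial^m(w_{(n)}b)$ with $w\in I$ and $b\in A$. So $\mathcal E(\tilde I)\subset I$, and $\tilde I\cap A^0=I$. ∎

We also use Kronecker's identity, valid for $|q|<|w|<1$:
$$\sum_{n\in\mathbb Z}\frac{w^n}{1-uq^n}=\frac{(q)_\infty^2(wu)_\infty(q/wu)_\infty}{(w)_\infty(q/w)_\infty(u)_\infty(q/u)_\infty}.\tag{13}$$

### 7.1. End of the proof of Theorem B

Let $\mathcal L_n$ be the irreducible $\widehat{\mathfrak{sl}}_2$-module of level $-\frac65$ with $n$-dimensional top. By [CKLR, §2.2], the simple affine superalgebra $L_{-6/5}(\mathfrak{osp}_{1|2})$ contains an Ising vector $T$ and decomposes as
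$$\mathcal O_1=(\mathcal L_1\otimes X_0)\oplus(\mathcal L_2\otimes X_{1/16})\oplus(\mathcal L_3\otimes X_{1/2}).$$
Let $\mathcal O_2$ be the same sum with $X_0$ and $X_{1/2}$ exchanged. The index $m_0=1$ will correspond to the NS sector and $m_0=2$ to the R sector.

Let $\mathcal S$ be the $\beta\gamma$ system of weight $\frac12$. It has central charge $-1$ and carries $\widehat{\mathfrak{sl}}_2$ at level $-\frac12$. Form the Kazama–Suzuki type coset
$$H=(\mathcal O_1\otimes\mathcal S)^0,\qquad\ell=-\tfrac{17}{10}.$$
It contains $T$ and has central charge $-4-1+17=12$. We show that $H$ is the vacuum module $M_{13}$.

*Step 1: the character.* The standard character formulas [CKLR, §2.1] are as follows. First,
$$(z-z^{-1})\Delta\operatorname{ch}\mathcal L_n=\sum_{N\equiv n\,(8)}q^{5(N^2-1)/16}(z^N-z^{-N}).$$
Second, the Ising module paired with $\mathcal L_n$ in $\mathcal O_{m_0}$ has character
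$$\frac1{(q)_\infty}\sum_{m\equiv m_0\,(6)}\bigl(q^{((4m-3n)^2-1)/48}-q^{((4m+3n)^2-1)/48}\bigr).$$
This expression is odd and $8$-periodic in $n$. Summing over $n$ and completing the square gives
$$(z-z^{-1})\Delta\operatorname{ch}\mathcal O_{m_0}=\sum_{m\equiv m_0\,(6)}q^{5m^2/24-1/3}(z^{m/2}-z^{-m/2})\cdot\frac1{(q)_\infty}\sum_{r\in\mathbb Z+m_0/2}z^rq^{r^2/2}.$$

Put $b(r)=1/(q^{r/2}+q^{-r/2})$. Apply the triple product identity, and then (13) with $w=zq^{1/2}$ and $u=-q^{1/2}$ or $u=-1$. This gives
$$\frac{\operatorname{ch}\mathcal S}{(q)_\infty}\sum_{r\in\mathbb Z+m_0/2}z^rq^{r^2/2}=q^{-1/2}Z\sum_{r\in\mathbb Z+m_0/2}b(r)z^r.$$
By Lemma 7,
$$\operatorname{ch}(\mathcal O_{m_0}\otimes\mathcal S)^0=Z\sum_{m\equiv m_0\,(6)}q^{5(m^2-4)/24}\bigl(b(\tfrac m2-1)-b(\tfrac m2+1)\bigr)=Z\sum\nolimits^*\frac{q^{r(5r+13)/6}}{1+q^r}.\tag{14}$$
The last equality uses $r=\pm\frac m2-1$. In particular, $\operatorname{ch}H=1+q^{3/2}+2q^2+\cdots$.

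*Step 2: $H$ has a $\mathrm{Spin}(7)$-structure.* The odd currents of $\mathfrak{osp}_{1|2}$ and the generators of $\mathcal S$ are both $\mathfrak{sl}_2$-doublets. Their invariant contraction $G$ lies in $H_{3/2}$ and is $T$-primary of weight $\frac1{16}$. Since the level is nonzero, we can normalize it so that $G_{3/2}G=8\cdot\mathbf 1$. Since $H_{1/2}=H_1=0$, the vector $G$ is $L$-primary and $G_{1/2}G=0$.

As $\dim H_2=2$, we may write $G_{-1/2}G=2\lambda T+2\lambda'(L-T)$. The commutator formula gives
$$T_2G_{-1/2}G=\tfrac1{16}G_{3/2}G,\qquad(L-T)_2G_{-1/2}G=\tfrac{23}{16}G_{3/2}G.$$
The central charges of $T$ and $L-T$ are $\frac12$ and $\frac{23}2$, so $\lambda=\lambda'=1$. Relation (1) holds because $T$ generates the simple Ising algebra. Thus $(G,L,T)$ is a $\mathrm{Spin}(7)$-structure, and $H$ is an integrable module for the subalgebra it generates.

*Step 3: $H$ is irreducible.* Suppose not. Then $H$ has an irreducible subquotient with $h\ge\frac32$. By §4 and Corollary 4, this subquotient is a Fock module with real $p$.

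Put $q=e^{-\epsilon}$ and let $\epsilon\to0^+$. Poisson summation in (11) shows that the character of this Fock module, divided by $Z$, is asymptotic to a positive multiple of
$$\epsilon^{-1/2}e^{-2\pi^2/(15\epsilon)}.\tag{15}$$
The constant is positive because $\cos\frac{2\pi x_1}{30}>\cos\frac{2\pi x_2}{30}$.

On the other hand, $\operatorname{ch}H/Z=q^{-5/6}\sum_{m\equiv1\,(6)}\varphi(m)$, where
$$\varphi(m)=e^{-5\epsilon m^2/24}\left(\frac1{2\cosh(\epsilon(m-2)/4)}-\frac1{2\cosh(\epsilon(m+2)/4)}\right).$$
The function $\varphi$ is odd, so $\hat\varphi(0)=0$. On the strip $|\operatorname{Im}m|\le4\pi/(5\epsilon)$, the arguments of $\cosh$ have imaginary part at most $\pi/5$ in absolute value. The bracket is therefore holomorphic and uniformly $O(\epsilon)$ there. Moving the contour to the edge of the strip gives, uniformly in integers $n\ne0$,
$$\hat\varphi(n/6)=O\bigl(\epsilon^{1/2}e^{-(4|n|-2)\pi^2/(15\epsilon)}\bigr).$$
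By Poisson summation, $\operatorname{ch}H/Z=O(\epsilon^{1/2}e^{-2\pi^2/(15\epsilon)})$. This contradicts (15).

So $H=V'=M_{13}$, and (14) gives the NS character.

In the R sector, let $U$ be the nonzero proper submodule of the type A Fock module at $p=iy_*$. By Lemma 5 and Proposition 3, $U^\flat=V'$. So $U$ is obtained from $H$ by exchanging $X_0$ and $X_{1/2}$. Its top has $(\tau;h)=(\frac12;\frac12)$, and its character is (14) with $m_0=2$. Together with (12), this proves Theorem B. ∎

### 7.2. Proof of Theorem A(1)

Let $F(3)$ be three free fermions $\chi$ in the adjoint representation of $\mathfrak{sl}_2$. Put
$$A=V^{k_1}(\mathfrak{sl}_2)\otimes V^{k_2}(\mathfrak{sl}_2)\otimes F(3),\qquad k_1=1,\quad k_2=-\tfrac72+\tfrac{3i}2\tan\theta,$$
where the affine factors are universal. The diagonal level is $\ell=k_1+k_2+2$, so $\operatorname{Re}(\ell+2)=\frac32$.

Noyvert [N, §3.2] constructs a homomorphism $SW(\frac32,\frac32,2)\to A^0$ by formulas algebraic in $k_1,k_2$. The central charge and coupling are given by [FG, (2.14)–(2.15)]. At our levels the formulas are regular and give
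$$c=\frac{21}2-\frac6k,\qquad\lambda^2=\frac{32(3k-2)^2}{k^2(49k-30)}.$$
These are the parameters of $SV_\theta$ [FG, (2.11)], with $k=\infty$ when $\theta=0$. We show that this homomorphism is an isomorphism.

Apply Lemma 7, and then (13) with $w=z^2$ and $u=-q^{1/2}$. With $\Pi$ as in the NS sector,
$$\operatorname{ch}A^0=\Pi^3\left(\frac2{1+q^{1/2}}-\frac1{1+q^{3/2}}-\frac1{1+q^{-1/2}}\right)=\Pi^3\,\frac{(1-q^{1/2})^3}{1+q^{3/2}}.$$
This is the character of an algebra freely generated in weights $\frac32,\frac32,2,2,2,\frac52$. It therefore equals the character of $SW(\frac32,\frac32,2)$. So it suffices to find, in the image, six fields of these weights with no normally ordered relations.

Let $J^1,J^2$ be the currents of the two affine factors. The image contains the two-dimensional space $A^0_{3/2}$, which has a basis of the form
$$G^i=J^i\cdot\chi+\text{const}\cdot\chi_1\chi_2\chi_3\qquad(i=1,2).$$
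The vector $G^1_{(0)}G^1$ is a nonzero multiple of the coset Virasoro vector of $V^1(\mathfrak{sl}_2)\otimes F(3)$ [GKO]. In it, the product of $J^1$ with the fermionic current has nonzero coefficient.

Filter $A$ by the number of currents, and then by the number of fermions. Up to nonzero scalars, the fields $G^i$, $G^i_{(0)}G^j$ and $(G^1_{(0)}G^1)_{(0)}G^2$ have the symbols
$$J^1\cdot\chi,\quad J^2\cdot\chi,\quad J^1\cdot J^1,\quad J^1\cdot J^2,\quad J^2\cdot J^2,\quad\det(J^1,J^2,\chi).$$
At a generic point of $\mathbb C^{6|3}$, their Jacobian has rank $3|3$. So they are part of a local coordinate system, and they and all their derivatives are algebraically independent. Hence $SW(\frac32,\frac32,2)\cong A^0$.

Since $k_2+2\notin\mathbb Q_{\ge0}$, the algebra $V^{k_2}(\mathfrak{sl}_2)\otimes F(3)$ is simple [GK]. By the density theorem, the ideals of $A$ correspond to those of $V^1(\mathfrak{sl}_2)$. The latter algebra has exactly one nonzero proper ideal (see [MY, §2]). By Lemma 7, $A^0$ has at most one nonzero proper ideal. The null field $\mathcal N$ generates such an ideal. This proves Theorem A(1). ∎
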